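\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Cov}{Cov}

\title{Fractal current in the boundary-driven XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit of the steady-state spin current in the maximally driven XXZ chain for every anisotropy $\Delta=\cos\eta\in(-1,1)$. The limit is continuous where $\eta/\pi$ is irrational and jumps at every rational value. We compute the jumps, the crossover through them in long finite chains, and the asymptotics at $\Delta=1$.
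\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and main results}
The XXZ chain of length $n\ge2$ with anisotropy $\Delta$ has the Hamiltonian
\[
H=\sum_{j=1}^{n-1}\left(2\sigma^+_j\sigma^-_{j+1}+2\sigma^-_j\sigma^+_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}\right)
\]
on $(\mathbb C^2)^{\otimes n}$, where $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. One reservoir flips the first spin up and another flips the last spin down, both with coupling $\eps>0$. The density matrix then evolves by the Lindblad equation
\begin{equation}\label{lindblad}
\partial_t\rho=-i[H,\rho]+\eps\sum_{L\in\{\sigma_1^+,\sigma_n^-\}}\left(2L\rho L^*-L^*L\rho-\rho L^*L\right).
\end{equation}
There is a unique steady state $\rho_n$, see \cite{P12}. We study its current
\[
J_n=2\eps\,\tr(\rho_n\sigma_1^-\sigma_1^+).
\]
This is the rate at which up spins enter the chain, and hence also the net rate at which they cross each bond.

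Let $\Delta=\cos\eta$ with $0<\eta<\pi$. We keep $\eps$ fixed and write $J_n=J_n(\eta)$. Put $g=\eps/(2\sin\eta)$ and
\begin{equation}\label{ab}
\begin{aligned}
a(u)&=|\sin(u+\eta)|\,\left|(1+g^2)\sin u+2ig\cos u\right|,\\
b(u)&=2\cos^2u+2g^2\sin^2u.
\end{aligned}
\end{equation}
For $x\in\mathbb R$ let $T_{\eta,x}$ be the symmetric tridiagonal operator on $\ell^2(\ZZ)$ with entries $b(x+k\eta)$ at $(k,k)$ and $a(x+k\eta)$ at $(k,k+1)$. Define
\[
E^*=E^*(\eta)=\max_x\|T_{\eta,x}\|.
\]
We write $M_I$ for the principal submatrix of $M$ on an interval $I\subset\ZZ$, and set $T=(T_{\eta,0})_{[0,\infty)}$. When $\eta=\pi l/m$ with coprime integers $0<l<m$, we also use
\[
Q(E)=4^{m-1}\det\left(E-T_{[0,m)}\right),\qquad r=(1+g)^m,\qquad s=(1-g)^m,
\]
and denote by $E_0$ the largest zero of $Q$.

\begin{theorem}\label{thm:1}
For all $\eps>0$ and $\eta\in(0,\pi)$, the limit $J(\eta)=\lim_{n\to\infty}J_n(\eta)$ exists and is positive.
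\begin{enumerate}
\item[(i)] If $\eta/\pi$ is irrational, then $J(\eta)=2\eps/E^*(\eta)$, and $J$ is continuous at $\eta$.
\item[(ii)] If $\eta=\pi l/m$, then $E^*(\eta)$ is the largest solution of $Q(E)=(r-s)^2$, and
\[
\lim_{\eta'\to\eta,\ \eta'\ne\eta}J(\eta')=\frac{2\eps}{E^*(\eta)}<\frac{2\eps}{E_0}=J(\eta).
\]
\item[(iii)] If $\eta/\pi$ is irrational and $\eps=2\sin\eta$, then
\[
J(\eta)=\frac{4\sin\eta}{2+\|h_\eta\|},
\]
where $(h_\eta v)_k=v_{k+1}+v_{k-1}+2\cos(2k\eta)v_k$ is Harper's operator on $\ell^2(\ZZ)$.
\end{enumerate}
\end{theorem}

The norm in (iii) is the upper edge of Hofstadter's butterfly \cite{H} at flux $\eta/\pi$.

\begin{remark}\label{rem:jump}
For the free chain, $\Delta=0$, we have $Q(E)=4E(E-2-2g^2)$. Therefore
\[
J(\pi/2)=\frac{4\eps}{4+\eps^2},\qquad
\lim_{\eta\to\pi/2,\ \eta\neq\pi/2}J(\eta)=\frac{8\eps}{4+\eps^2+\sqrt{(4+\eps^2)^2+16\eps^2}}.
\]
Thus an arbitrarily weak interaction lowers the limiting current by a fixed amount. In general, the jump at $\eta=\pi l/m$ is $O(1/m)$, locally uniformly in $\eta$. As $\eps\to0$ it is asymptotic to $\eps^3/(2m\sin^2\eta)$, a weighted Thomae function. Both claims are checked in Section \ref{sec:proof}.
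\end{remark}

Each $J_n$ is continuous in $\eta$, so the jumps must form as the chain grows. The next result shows that they form in a window of width $1/n$. For $\eta=\pi l/m$ and $E_0\le E<E^*$, let
\begin{equation}\label{Theta}
\Theta(E)=\frac{2EQ'(E)}{m^2}\int_0^{\pi/2}\frac{d\phi}{\sqrt{(r^2-s^2)^2-4rs\,Q(E)-Q(E)^2\sin^2\phi}}.
\end{equation}

\begin{theorem}\label{thm:2}
Let $\eta_n\to\eta\in(0,\pi)$. If $\eta/\pi$ is irrational, then $J_n(\eta_n)\to2\eps/E^*(\eta)$. If $\eta=\pi l/m$ and $n|\eta_n-\eta|\to c\in[0,\infty]$, then the following hold.
\begin{enumerate}
\item[(i)] $J_n(\eta_n)$ tends to $2\eps/E_0$ when $c=0$, and to $2\eps/E^*$ when $c=\infty$.
\item[(ii)] If $0<c<\infty$ and the function
\[
E\mapsto\int_{E_0}^E\left(c-\Theta(e)\right)\frac{de}e,\qquad E\in[E_0,E^*],
\]
has a unique maximizer $E_c$, then $J_n(\eta_n)\to2\eps/E_c$. The maximizer is unique for all but countably many $c$.
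\item[(iii)] If $g\le1$ or $m$ is even, the maximizer is always unique. With
\[
c_*=\frac{\pi E_0Q'(E_0)}{m^2(r^2-s^2)},
\]
we have $E_c=E_0$ for $c\le c_*$, while $E_c$ is the unique solution of $\Theta(E)=c$ for $c>c_*$.
\end{enumerate}
\end{theorem}

Near $\Delta=0$ we get $c_*=\pi(1/\eps+\eps/4)$. In the limit, the current does not feel the interaction until $n|\Delta|$ exceeds this value. A similar threshold occurs in the isotropic chain.

\begin{theorem}\label{thm:3}
Let $\Delta=1$.
\begin{enumerate}
\item[(i)] For fixed $\eps>0$,
\[
\frac{2\eps}{J_n}=\frac{\eps^2(2n-1)(n-1)}{2\pi^2}+2-\frac{\eps^2}{16}+O(1/n).
\]
\item[(ii)] If $\eps=\eps_n$ and $n\eps_n\to c\in(0,\infty)$, then
\[
\lim_{n\to\infty}\frac{J_n}{\eps_n}=
\begin{cases}
1,&c\le\pi,\\[1mm]
\dfrac{4\pi^2}{c\left(c+\sqrt{c^2+8\pi^2}\right)},&c>\pi.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Motivation}
Equation \eqref{lindblad} is a basic model of an interacting quantum system far from equilibrium; see the survey \cite{LPS}. Prosen \cite{P11} found its steady state in matrix product form, and the solution was developed further in \cite{KPS,P15}. He observed that the transfer matrix becomes finite when $\eta/\pi$ is rational. The value $J(\eta)=2\eps/E_0$ in Theorem \ref{thm:1}(ii) is due to him. He also showed that the chain is insulating for $|\Delta|>1$. For $\Delta=1$ he gave an expansion of the form in Theorem \ref{thm:3}(i), with a constant term found numerically, and noted a crossover at $\eps$ of order $1/n$.

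When $\eta/\pi$ is irrational, the transfer matrix does not truncate. An irregular dependence of transport on $\Delta$ is expected here. It appears in the fractal lower bound for the spin Drude weight \cite{PI}, and in studies of the steady state of this and related chains \cite{BP,Y}. To our knowledge, the limiting current had not been identified at irrational $\eta/\pi$, and its set of discontinuities had not been determined. Theorem \ref{thm:1} settles both questions. It concerns maximal driving, and we make no claim about the Drude weight itself.

We adapt the method that Bryc and Wang \cite{BW} use for random Motzkin paths. A matrix product is read as a sum over weighted paths, and the sum is turned into an integral against the orthogonality measure of the associated polynomials, as in \cite{F}. Horizontal steps make the lower end of the support negligible, so the upper end decides the asymptotics. In \cite{BW} the measure is explicit. Ours is explicit at $\Delta=1$. For $|\Delta|<1$ the step weights are quasi-periodic, and we estimate the upper tail of the measure from the growth of the polynomials.

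Two further ideas are borrowed. Proposition \ref{prop:chambers} is a version of Chambers' relation \cite{C}. Lemma \ref{lem:growth} follows the theory of slowly varying recurrence coefficients \cite{KV}.

In Section \ref{sec:rep} we express the current through Motzkin paths and their spectral measure. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:3} in Section \ref{sec:iso}. The appendix collects two classical formulas.

\section{Matrix and integral representations for the current}\label{sec:rep}

\subsection{Matrix representation}
Introduce matrices indexed by $\ZZ_{\ge0}$,
\[
A_0=\sum_k u_k|k\rangle\langle k|,\qquad A_+=\sum_k|k\rangle\langle k+1|,\qquad A_-=\sum_kv_k|k+1\rangle\langle k|,
\]
where
\[
u_k=\cos k\eta+ig\sin k\eta,\qquad v_k=\sin((k+1)\eta)\left(2ig\cos k\eta-(1+g^2)\sin k\eta\right).
\]
For $\Delta=1$ we use the limits as $\eta\to0$, namely $u_k=1+i\eps k/2$ and $v_k=(k+1)(i\eps-\eps^2k/4)$. Let $\sigma^0$ be the $2\times2$ identity matrix.

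\begin{theorem}[Prosen \cite{P11,P15}]\label{thm:prosen}
The steady state is $\rho_n=SS^*/\tr(SS^*)$, where
\[
S=\sum_{w\in\{0,+,-\}^n}\langle0|A_{w_1}\cdots A_{w_n}|0\rangle\,\sigma^{w_1}\otimes\dots\otimes\sigma^{w_n}.
\]
\end{theorem}

The operator $S$ depends only on the products of matching entries of $A_+$ and $A_-$. We have placed these products in $A_-$.

For $|\Delta|<1$, the matrix $T$ has diagonal entries $b_k=2|u_k|^2$ and off-diagonal entries $a_k=|v_k|$. For $\Delta=1$ we define $T$ by the same formulas. Put $Z_N=\langle0|T^N|0\rangle$.

\begin{lemma}\label{lem:J}
We have $J_n=2\eps Z_{n-1}/Z_n$.
\end{lemma}
\begin{proof}
Read the letters $+,0,-$ as up, horizontal and down steps. A word contributes to $S$ only if it is a Motzkin path from height $0$ to height $0$. The matrices $\sigma^0,\sigma^+,\sigma^-$ are orthogonal in the Hilbert--Schmidt product, with squared norms $2,1,1$. Hence $\tr(SS^*)$ is a sum over Motzkin paths. A horizontal step at height $k$ has weight $b_k$, and a matching pair of steps between heights $k$ and $k+1$ has weight $a_k^2$. This sum is $Z_n$.

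The projection $\sigma^-\sigma^+$ annihilates $\sigma^+$ from the left, so only paths that start with a horizontal step contribute to $\tr(\sigma_1^-\sigma_1^+SS^*)$. That step now has weight $|u_0|^2\tr(\sigma^-\sigma^+)=1$. The remaining steps give $Z_{n-1}$.
\end{proof}

\subsection{Integral representation}
For $|\Delta|<1$ the operator $T$ is bounded. If $\nu$ is its spectral measure at $|0\rangle$, then
\[
Z_N=\int E^N\nu(dE).
\]
As long as $a_0,\dots,a_{k-1}>0$, the polynomial
\begin{equation}\label{pk}
p_k(E)=\frac{\det(E-T_{[0,k)})}{a_0\cdots a_{k-1}}
\end{equation}
satisfies $p_k(T)|0\rangle=|k\rangle$, so $\int p_k^2\,d\nu=1$. To the right of $\|T_{[0,k)}\|$ it is positive and nondecreasing. Consequently,
\begin{equation}\label{tail}
\nu([E,\infty))\le p_k(E)^{-2},\qquad E>\|T_{[0,k)}\|.
\end{equation}
In the other direction, let $e=\|T_{[0,k)}\|$. This is the top eigenvalue of $T_{[0,k)}$, with eigenvector $(p_j(e))_{j<k}$. Keeping only the paths that stay below height $k$, we get
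\begin{equation}\label{lower}
Z_N\ge\frac{e^N}{\sum_{j<k}p_j(e)^2},\qquad N\text{ even}.
\end{equation}
Odd $N$ are covered by $Z_N\ge b_0Z_{N-1}=2Z_{N-1}$.

The following lemma reduces the ratio in Lemma \ref{lem:J} to exponential asymptotics. In it, $T$ and $\nu$ may depend on $n$.

\begin{lemma}\label{lem:ratio}
Suppose that $b_k\ge\beta>0$ for all $k$, and that $\nu$ is a probability measure on $[-M,\infty)$ with moments $Z_N$. Assume that $\beta$ and $M>0$ do not depend on $n$. Let $Z_N^+=\int_{E>0}E^N\nu(dE)$. Then
\[
Z_N^+=Z_N\left(1+O(\theta^N)\right),\qquad\theta=(1+\beta/M)^{-1},
\]
uniformly in $n$. If $n^{-1}\log Z^+_{\lfloor tn\rfloor}\to\varphi(t)$ for all $t>0$ and $\varphi$ is differentiable at $1$, then $Z_n/Z_{n-1}\to e^{\varphi'(1)}$.
\end{lemma}
\begin{proof}
Entrywise, $0\le T-\beta\le T$. For even $N$ this gives
\[
\theta^{-N}\int_{E<0}|E|^N\nu(dE)\le\int(E-\beta)^N\nu(dE)\le Z_N.
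\]
For odd $N$, use $|E|^N\le M|E|^{N-1}$ on the negative axis and $Z_{N-1}\le Z_N/2$.

By H\"older's inequality, $\log Z_N^+$ is convex in $N$. Hence, for $0<h<1$, every limit point of $\log(Z_n^+/Z_{n-1}^+)$ lies between $(\varphi(1)-\varphi(1-h))/h$ and $(\varphi(1+h)-\varphi(1))/h$. Now let $h\to0$.
\end{proof}

\subsection{Formulae with periodic step weights}
In this subsection $\eta=\pi l/m$, so $T_{\eta,x}$ has period $m$. Let $D(E,x)$ be its discriminant and $\Pi(x)$ the product of its off-diagonal entries over a period; see the appendix. Write $y=\sin^2mx$ and
\[
R(y)=\sqrt{y\left((r^2-s^2)^2+4r^2s^2y\right)}.
\]

\begin{proposition}\label{prop:chambers}
We have
\begin{equation}\label{chambers}
4^{m-1}D(E,x)=Q(E)+2rs\,y,\qquad 4^{m-1}\cdot2\Pi(x)=R(y).
\end{equation}
The function $\calE(x)=\|T_{\eta,x}\|$ is continuous, even and $\pi/m$-periodic. On $[0,\pi/(2m)]$ it increases strictly from $E_0$ to $E^*$, and $E^*$ is the largest solution of $Q(E)=(r-s)^2$.
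\end{proposition}
\begin{proof}
In the variable $2u$, the functions $b$ and $a^2$ are trigonometric polynomials of degrees at most $1$ and $2$. By \eqref{D}, the discriminant has degree at most $m$ in $2x$. It is invariant under shifts of $x$ by $\eta$ and by $\pi$, hence also by $\pi/m$. So it contains only the harmonics $1$ and $e^{\pm2imx}$.

Let $z_k=e^{2i(x+k\eta)}$. The top harmonics of $E-b(x+k\eta)$ and $a(x+k\eta)^2$ are
\[
-\tfrac12(1-g^2)z_k\qquad\text{and}\qquad\tfrac1{16}(1-g^2)^2z_kz_{k+1}.
\]
Thus the top harmonic of each term in \eqref{D} contains the factor $z_0\cdots z_{m-1}=(-1)^{m-1}e^{2imx}$. The remaining factors add up to
\[
\tr\begin{pmatrix}-\frac12(1-g^2)&-\frac1{16}(1-g^2)^2\\1&0\end{pmatrix}^m=2\left(-\frac{1-g^2}4\right)^m,
\]
because this matrix has a double eigenvalue. Since $(1-g^2)^m=rs$, we obtain
\[
D(E,x)-D(E,0)=8\cdot4^{-m}rs\sin^2mx.
\]
Moreover, $D(E,0)=\det(E-T_{[0,m)})$ because $a(-\eta)=0$. This proves the first identity.

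For the second, write
\[
a(u)=\tfrac14\left|e^{2i(u+\eta)}-1\right|\,\left|(1+g)^2e^{2iu}-(1-g)^2\right|.
\]
The numbers $e^{2ik\eta}$ run over all $m$-th roots of unity. Hence
\[
\Pi(x)=4^{-m}|e^{2imx}-1|\,|r^2e^{2imx}-s^2|=2\cdot4^{-m}R(y).
\]

Since $T_{\eta,x}$ has nonnegative entries, its norm is the top of its spectrum. This is the largest solution of $D=2\Pi$, that is, of
\[
Q(E)=R(y)-2rs\,y.
\]
The polynomial $Q$ has real zeros, so it increases from $0$ to $\infty$ on $[E_0,\infty)$. As $r>|s|$, we have $R'(y)>2|rs|$. The right-hand side therefore increases strictly, from $0$ at $y=0$ to $(r-s)^2$ at $y=1$.
\end{proof}

For $0<x\le\pi/(2m)$ and $E\ge\calE(x)$, let
\[
\kappa(x,E)=\frac1m\arccosh\frac{Q(E)+2rs\,y}{R(y)}.
\]
This function is nonnegative, vanishes at $E=\calE(x)$, and has at most a logarithmic singularity at $x=0$. Let $x(E)$ be the inverse of $\calE$ on $[0,\pi/(2m)]$, and set
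\[
A(E)=\int_0^{x(E)}\kappa(x,E)\,dx,\qquad E_0\le E\le E^*.
\]

\begin{lemma}\label{lem:A}
We have $2A(E)=\int_{E_0}^E\Theta(e)\,de/e$. In particular, $A$ is continuous.
\end{lemma}
\begin{proof}
Put $B=(r^2-s^2)^2-4rs\,Q$, so that $(Q+2rs\,y)^2-R(y)^2=Q^2-By$. Then
\[
\partial_E\kappa=\frac{Q'}{m\sqrt{Q^2-B\sin^2mx}},\qquad B\sin^2(mx(E))=Q^2.
\]
For $E_0<E<E^*$, substitute $\sin mx=\sin(mx(E))\sin\phi$ to get
\[
\int_0^{x(E)}\partial_E\kappa\,dx=\frac{Q'}{m^2}\int_0^{\pi/2}\frac{d\phi}{\sqrt{B-Q^2\sin^2\phi}}=\frac{\Theta(E)}{2E}.
\]
Now write $\kappa(x,E)=\int_{\calE(x)}^E\partial_e\kappa\,de$ and apply Tonelli's theorem.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

Both theorems rest on the exponential asymptotics below, which we establish in Section \ref{sec:growth}. The quantities $E_0$, $E^*$ and $A$ refer to the limiting angle $\eta$.

\begin{proposition}\label{prop:main}
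Let $\eta_n\to\eta\in(0,\pi)$. If $\eta/\pi$ is rational, assume also that $n|\eta_n-\eta|\to c\in[0,\infty]$. Then, for $t>0$,
\[
\lim_{n\to\infty}\frac1n\log Z_{\lfloor tn\rfloor}(\eta_n)=
\begin{cases}
t\log E^*,&\eta/\pi\notin\mathbb Q\text{ or }c=\infty,\\
t\log E_0,&\eta/\pi\in\mathbb Q,\ c=0,\\
\displaystyle\max_{E_0\le E\le E^*}\Big(t\log E-\frac2cA(E)\Big),&\eta/\pi\in\mathbb Q,\ 0<c<\infty.
\end{cases}
\]
\end{proposition}

We also need the continuity of $E^*$. For Harper-type operators, sharper statements are known \cite{Be}, but an elementary argument suffices here.

\begin{lemma}\label{lem:loc}
Let $M$ be a bounded symmetric tridiagonal matrix with nonnegative entries, and let $\bar a$ bound its off-diagonal entries. Then
\begin{equation}\label{loc}
\max_{|I|\le\ell}\|M_I\|\le\|M\|\le\max_{|I|\le\ell}\|M_I\|+2\bar a/\ell,
\end{equation}
where the maxima are understood as suprema over intervals. The function $E^*$ is continuous on $(0,\pi)$. For irrational $\eta/\pi$ we have $\|T_{[0,k)}\|\to E^*(\eta)$ as $k\to\infty$.
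\end{lemma}
\begin{proof}
The first inequality is clear. For the second, take a unit vector $v\ge0$ and average over the $\ell$ ways of cutting $\ZZ$ into blocks of length $\ell$. Each bond is cut in exactly one of them, so
\[
\langle v,Mv\rangle\le\sup_{|I|\le\ell}\|M_I\|+\frac{2\bar a}\ell\sum_kv_kv_{k+1}.
\]
Shifting $I$ in $T_{\eta,x}$ amounts to changing $x$. Hence $E^*$ is the locally uniform limit, as $\ell\to\infty$, of the continuous functions $\max_x\|(T_{\eta,x})_{[0,\ell)}\|$. The last assertion follows because the points $k\eta$, $k\ge0$, are dense modulo $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The operators $T(\eta_n)$ are uniformly bounded, and their diagonal entries are bounded away from zero. So Lemma \ref{lem:ratio} applies, with $\varphi$ given by Proposition \ref{prop:main}. Together with Lemma \ref{lem:J}, this proves the irrational case and (i).

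For $0<c<\infty$ we have $\varphi(t)=\Phi(tc)/c$, where
\[
\Phi(u)=\max_{E_0\le E\le E^*}\left(u\log E-2A(E)\right).
\]
The function $\Phi$ is convex, so it is differentiable outside a countable set. It is differentiable at $c$ exactly when the maximizer $E_c$ is unique, and then $\varphi'(1)=\log E_c$. By Lemma \ref{lem:A}, this is the maximization problem in (ii).

Under the assumption in (iii) we have $rs\ge0$. Both $Q(E)$ and $EQ'(E)$ increase on $[E_0,\infty)$, so $\Theta$ is strictly increasing, with $\Theta(E_0)=c_*$. As $E\uparrow E^*$, the expression under the root in \eqref{Theta} decreases to $(r-s)^4\cos^2\phi$. Hence $\Theta(E)\to\infty$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Theorem \ref{thm:2} with $\eta_n=\eta$ gives the stated values of $J(\eta)$. Proposition \ref{prop:chambers} gives the equation for $E^*$ and the inequality $E_0<E^*$.

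The functions \eqref{ab} are Lipschitz in $u$, locally uniformly in $\eta$. So, for $\eta=\pi l/m$,
\begin{equation}\label{jump}
0<E^*-E_0\le\|T_{\eta,\pi/(2m)}-T_{\eta,0}\|\le C/m.
\end{equation}
If $\eta'\to\eta$ through rational multiples of $\pi$ other than $\eta$, their denominators tend to infinity. By \eqref{jump} and the continuity of $E^*$, we conclude that $J(\eta')\to2\eps/E^*(\eta)$ whenever $\eta'\to\eta$ with $\eta'\ne\eta$. This proves (i) and (ii).

In (iii) we have $g=1$, so $b=2$ and $a(u)=|1-e^{2i(u+\eta)}|$. Define unitaries
\[
(Uv)_k=v_{k+1},\qquad(Vv)_k=-e^{2i(x+(k+1)\eta)}v_{k+1}.
\]
They satisfy $UV=e^{2i\eta}VU$. A diagonal unitary conjugates $T_{\eta,x}-2$ into $U+U^*+V+V^*$; this is the chiral gauge used in \cite{JK}. The irrational rotation algebra is simple \cite[Chapter VI]{Da}, so the norm of this sum is the same for every pair of unitaries with that commutation relation. Harper's operator is such a sum. Therefore $E^*=2+\|h_\eta\|$.
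\end{proof}

The first claim about jumps in Remark \ref{rem:jump} is \eqref{jump}. For the second, note that at $g=0$ we have $T_{[0,m)}=(2)\oplus T_{[1,m)}$. Moreover, $2-T_{[1,m)}=\Lambda K\Lambda$, where $\Lambda$ is diagonal with entries $|\sin k\eta|$ and $K$ is the Dirichlet Laplacian on $m-1$ sites. Thus $E_0=2$ and
\[
Q'(2)=4^{m-1}\,m\prod_{k=1}^{m-1}\sin^2k\eta=m^3.
\]
As $g\to0$ we have $(r-s)^2\sim4m^2g^2$. Hence $E^*-E_0\sim4g^2/m$, and the jump of $J$ is asymptotic to $2\eps g^2/m$.

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:growth}
Write $T^{(n)}$, $p_k^{(n)}$, $a_k^{(n)}$ and $\nu_n$ for the objects built from $\eta_n$. By Lemma \ref{lem:loc},
\begin{equation}\label{crude}
\|T^{(n)}\|\le E^*(\eta_n)=E^*+o(1).
\end{equation}

Suppose first that $\eta/\pi$ is irrational. The upper bound follows from \eqref{crude}. For fixed $k$, the matrices $T^{(n)}_{[0,k)}$ converge to the irreducible matrix $T_{[0,k)}$. So \eqref{lower} gives the lower bound $t\log\|T_{[0,k)}\|$. Let $k\to\infty$ and use Lemma \ref{lem:loc}.

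From now on $\eta=\pi l/m$ and $\delta_n=\eta_n-\eta$. Near height $j$, the matrix $T^{(n)}$ is close to a periodic one with phase $j\delta_n$. More precisely, for fixed $\ell$ and $I=[j,j+\ell)$,
\begin{equation}\label{local}
\left\|T^{(n)}_I-(T_{\eta,j\delta_n})_I\right\|\le C_\ell|\delta_n|,
\end{equation}
uniformly in $j\ge0$.

\begin{lemma}\label{lem:norm}
If $k_n\ge m$ and $k_n|\delta_n|\to x\in[0,\pi/(2m)]$, then $\|T^{(n)}_{[0,k_n)}\|\to\calE(x)$.
\end{lemma}
\begin{proof}
By \eqref{loc}, \eqref{local} and the monotonicity of $\calE$, the upper limit is at most $\calE(x)+C/\ell$ for every $\ell$.

If $x=0$, the block $[0,m)$ gives the matching lower bound. If $x>0$, use the last $\ell+m$ indices of $[0,k_n)$. They contain a translate, by a multiple of $m$, of every interval of length $\ell$. Hence \eqref{loc} and \eqref{local} give the lower bound $\calE(x)-C/\ell$. Let $\ell\to\infty$.
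\end{proof}

This settles the case $c=0$. A path of length $N=\lfloor tn\rfloor$ stays below height $N$, so $Z_N\le(E_0+o(1))^N$ by Lemma \ref{lem:norm}. The lower bound is \eqref{lower} with $k=m$.

In the remaining cases $\delta_n\ne0$ for large $n$, and we need the growth of the polynomials.

\begin{lemma}\label{lem:growth}
If $\delta_n\neq0$, $k_n|\delta_n|\to x\in[0,\pi/(2m)]$ and $E>\calE(x)$, then
\[
\lim_{n\to\infty}|\delta_n|\log p^{(n)}_{k_n}(E)=\int_0^x\kappa(x',E)\,dx'.
\]
\end{lemma}
\begin{proof}
By \eqref{chambers}, both $D$ and $\Pi$ are even in the phase. The sign of $\delta_n$ therefore plays no role, and we take $\delta_n>0$. We treat the numerator and the denominator of \eqref{pk} separately.

Let $M_n=T^{(n)}_{[0,k_n)}$. By Lemma \ref{lem:norm}, $\limsup\|M_n\|<E$. So the series in
\[
\delta_n\log\det(E-M_n)=\delta_nk_n\log E-\sum_{d\ge1}\frac{\delta_n\tr M_n^d}{dE^d}
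\]
is dominated by a geometric series. Fix $d$. By \eqref{local}, for $d\le j<k_n-d$ the $j$-th diagonal entry of $M_n^d$ differs by $O(\delta_n)$ from that of $T_{\eta,j\delta_n}^d$. Grouping the indices into periods, we obtain
\[
\delta_n\tr M_n^d\to\int_0^x\tau\left(T^d_{\eta,x'}\right)dx',
\]
where $\tau$ is the average of the diagonal entries over a period. Summing the series and using \eqref{thouless}, we get
\[
\delta_n\log\det(E-M_n)\to\int_0^x\Big(\kappa(x',E)+\frac1m\log\Pi(x')\Big)dx'.
\]

It remains to show that
\[
\delta_n\sum_{j<k_n}\log a_j^{(n)}\to\frac1m\int_0^x\log\Pi(x')\,dx'.
\]
The second factor of $a$ in \eqref{ab} is bounded away from zero. So is $|\sin((j+1)\eta_n)|$ when $m$ does not divide $j+1$, because $(j+1)\delta_n\le\pi/(2m)+o(1)$. These factors produce Riemann sums of continuous functions. The other factors are $\sin((j+1)\delta_n)>0$ with $m\mid j+1$. They produce a Riemann sum of $\log\sin$, which converges because this function is monotone and integrable near $0$.
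\end{proof}

Let $0<c\le\infty$, with the convention $1/\infty=0$, and let $N=\lfloor tn\rfloor$.

For the lower bound, fix $x\in(0,\pi/(2m))$ and $E'>\calE(x)$. Take $k_n=\lfloor x/|\delta_n|\rfloor$, which is $O(n)$. By Lemma \ref{lem:norm}, $e_n=\|T^{(n)}_{[0,k_n)}\|\to\calE(x)$. For large $n$ and $j<k_n$ we therefore have $0<p_j^{(n)}(e_n)\le p_j^{(n)}(E')$. Apply Lemma \ref{lem:growth} along subsequences to the index $j$ at which $p_j^{(n)}(E')$ is largest. Since $\kappa\ge0$,
\[
\limsup_{n\to\infty}|\delta_n|\max_{j<k_n}\log p_j^{(n)}(e_n)\le\int_0^x\kappa(x',E')\,dx'.
\]
Insert this into \eqref{lower} and let $E'\downarrow\calE(x)$. The result is
\[
\liminf_{n\to\infty}\frac1n\log Z_N\ge t\log E-\frac2cA(E),\qquad E=\calE(x).
\]
By continuity, this holds for every $E\in[E_0,E^*]$. Together with \eqref{crude}, it settles the case $c=\infty$.

For the upper bound, let $c<\infty$. Take $E\in(E_0,E^*]$ and $0<x<x(E)$. Use \eqref{tail} with $k=\lfloor x/|\delta_n|\rfloor$, apply Lemmas \ref{lem:norm} and \ref{lem:growth}, and let $x\uparrow x(E)$. This gives
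\[
\limsup_{n\to\infty}\frac1n\log\nu_n([E,\infty))\le-\frac2cA(E).
\]
For any partition $E_0=e_0<e_1<\dots<e_p=E^*$, the bound \eqref{crude} implies
\[
Z_N^+\le e_1^N+\sum_{i=1}^{p-1}e_{i+1}^N\nu_n([e_i,\infty))+(E^*+o(1))^N\nu_n([E^*,\infty)).
\]
Take logarithms, let $n\to\infty$, and then let the mesh tend to zero. Since $Z_N\sim Z_N^+$ by Lemma \ref{lem:ratio}, we obtain the matching upper bound.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:iso}

At $\Delta=1$ the orthogonality measure is explicit. Put $\lambda=2/\eps$ and
\[
f_\lambda(x)=\frac{4\lambda\sinh(2\pi\lambda)\,x\sinh\pi x}{(x^2+\frac14)\cosh\pi(x-2\lambda)\cosh\pi(x+2\lambda)}.
\]

\begin{proposition}\label{prop:iso}
For $N\ge0$,
\begin{equation}\label{Ziso}
Z_N=\frac{2\pi\lambda}{\sinh2\pi\lambda}(-2)^N+\int_0^\infty\Big(\frac{x^2+\frac14}{\lambda^2}-2\Big)^Nf_\lambda(x)\,dx.
\end{equation}
\end{proposition}
\begin{proof}
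The matrix $\lambda^2(T+2)-\frac14$ has diagonal entries $2k^2+4\lambda^2-\frac14$ and squared off-diagonal entries $(k+1)^2(k^2+4\lambda^2)$. It is the matrix of Lemma \ref{lem:hahn} with $\mathsf a=-\frac12$ and $\mathsf b,\mathsf c=\frac12\pm2i\lambda$.

Apply that lemma with $\mathsf a>-\frac12$ and let $\mathsf a\downarrow-\frac12$. The moments are polynomials in $\mathsf a$, and the integrals converge by dominated convergence. The identities $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ and $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ turn the density into $f_\lambda$. The atom lies at $x^2=-\frac14$ and has mass $|\Gamma(1+2i\lambda)|^2=2\pi\lambda/\sinh2\pi\lambda$.
\end{proof}

We first prove (i). Put $\omega=\frac14-2\lambda^2$. As $x\to\infty$,
\[
f_\lambda(x)=C_\lambda\frac{xe^{-\pi x}}{x^2+\frac14}\left(1+O(e^{-2\pi x})\right).
\]
Let $N\in\{n-1,n\}$. The atom and the range $x\le n/10$ contribute $O((n/9)^{2n})$ to $\lambda^{2N}Z_N$. The rest is $(2n/(e\pi))^{2n}$ up to a power of $n$, so the first contribution is relatively exponentially small.

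Let $G$ have the gamma density proportional to $x^{2n-3}e^{-\pi x}$, and let
\[
h(x)=\Big(1+\frac\omega{x^2}\Big)^{n-1}\Big(1+\frac1{4x^2}\Big)^{-1}\mathbf 1_{\{x>n/10\}}.
\]
Then, up to an exponentially small error,
\[
\lambda^2\frac{Z_n}{Z_{n-1}}=\omega+\mathbb E\,G^2+\frac{\Cov(G^2,h(G))}{\mathbb E\,h(G)}.
\]
Uniformly in $x>n/10$,
\[
h(x)=1+\frac{\omega(n-1)-\frac14}{x^2}+\frac{\omega^2n^2}{2x^4}+O(n^{-3}).
\]
The event $G\le n/10$ contributes an exponentially small amount to each moment involved. The formula for gamma moments gives $\mathbb E\,G^2=(2n-1)(2n-2)/\pi^2$ and
\[
\Cov(G^2,G^{-2})=-\frac2n+O(n^{-2}),\qquad\Cov(G^2,G^{-4})=O(n^{-3}).
\]
Hence $\Cov(G^2,h(G))=-2\omega+O(1/n)$ and $\mathbb E\,h(G)=1+O(1/n)$. Therefore
\[
\lambda^2\frac{Z_n}{Z_{n-1}}=\frac{(2n-1)(2n-2)}{\pi^2}-\omega+O(1/n).
\]
By Lemma \ref{lem:J}, this is (i).

In (ii) we have $\lambda\sim2n/c$. Formula \eqref{Ziso} represents $Z_N$ by a probability measure on $[-2,\infty)$, and $b_k\ge2$, so Lemma \ref{lem:ratio} applies. Uniformly in $\xi\ge1$ and $\lambda\ge1$, the function $f_\lambda(\lambda\xi)$ lies between two constant multiples of $\xi^{-1}e^{-\pi\lambda|\xi-2|}$. By Laplace's method,
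\[
\lim_{n\to\infty}\frac1n\log Z^+_{\lfloor tn\rfloor}=\max_{\xi>\sqrt2}\Big(t\log(\xi^2-2)-\frac{2\pi}c|\xi-2|\Big).
\]
The function being maximized is strictly concave. So the limit is differentiable in $t$, and $Z_n/Z_{n-1}\to\xi_c^2-2$, where $\xi_c$ is the maximizer at $t=1$.

If $c\le\pi$, then $\xi_c=2$. If $c>\pi$, then $\pi(\xi_c^2-2)=c\,\xi_c$, which gives
\[
\xi_c^2-2=\frac{c\left(c+\sqrt{c^2+8\pi^2}\right)}{2\pi^2}.
\]
Lemma \ref{lem:J} now yields (ii).\qed

\appendix
\section{Auxiliary formulas}

We recall the Floquet theory of periodic Jacobi matrices; see \cite[Chapter 7]{Te}. Let $M$ be a symmetric tridiagonal matrix on $\ZZ$ with period $m\ge2$, diagonal entries $b_k$ and off-diagonal entries $a_k\ge0$. Put $\Pi=a_0\cdots a_{m-1}$. The discriminant of $M$ is
\begin{equation}\label{D}
\begin{aligned}
D(E)&=\tr\prod_{k=m-1}^{0}\begin{pmatrix}E-b_k&-a_{k-1}^2\\1&0\end{pmatrix}\\
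&=\sum_{F}\ \prod_{\{k,k+1\}\in F}(-a_k^2)\prod_{k\text{ not covered by }F}(E-b_k),
\end{aligned}
\end{equation}
where $F$ runs over the sets of disjoint edges of the $m$-cycle. The operator $M$ is a direct integral over $\phi\in[0,2\pi)$ of $m\times m$ matrices with characteristic polynomials $D(E)-2\Pi\cos\phi$. So the top of its spectrum is the largest solution of $D=2\Pi$. If $\Pi>0$ and $E$ lies above the spectrum, integration in $\phi$ gives the Thouless formula
\begin{equation}\label{thouless}
\tau\left(\log(E-M)\right)=\frac1m\log\Pi+\frac1m\arccosh\frac{D(E)}{2\Pi},
\end{equation}
where $\tau$ averages the diagonal entries over a period.

The next statement is the orthogonality relation for the continuous dual Hahn polynomials \cite[Section 9.3]{KLS}, written in terms of moments.

\begin{lemma}\label{lem:hahn}
Let $-1<\mathsf a<0$, $\mathsf c=\bar{\mathsf b}$ and $\operatorname{Re}(\mathsf a+\mathsf b)>0$. Put
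\[
\alpha_k=(k+\mathsf a+\mathsf b)(k+\mathsf a+\mathsf c),\qquad\gamma_k=k(k+\mathsf b+\mathsf c-1).
\]
Let $M$ be the Jacobi matrix on $\ZZ_{\ge0}$ with diagonal entries $\alpha_k+\gamma_k-\mathsf a^2$ and squared off-diagonal entries $\alpha_k\gamma_{k+1}$. Then, for every polynomial $P$,
\begin{multline*}
\langle0|P(M)|0\rangle=\frac{\Gamma(\mathsf b-\mathsf a)\Gamma(\mathsf c-\mathsf a)}{\Gamma(-2\mathsf a)\Gamma(\mathsf b+\mathsf c)}P(-\mathsf a^2)\\
+\frac1{2\pi\,\Gamma(\mathsf a+\mathsf b)\Gamma(\mathsf a+\mathsf c)\Gamma(\mathsf b+\mathsf c)}\int_0^\infty P(x^2)\left|\frac{\Gamma(\mathsf a+ix)\Gamma(\mathsf b+ix)\Gamma(\mathsf c+ix)}{\Gamma(2ix)}\right|^2dx.
\end{multline*}
\end{lemma}

\end{document}
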